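\documentclass[11pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title{Isoperimetry from Concentration -- A Proof Without Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Milman proved that on a weighted Riemannian manifold with Bakry--\'Emery curvature bounded below, concentration inequalities imply isoperimetric ones, with constants independent of the dimension. We give a short proof of the full theorem, including the sharp threshold in negative curvature and the case of non-smooth measures. Isoperimetric minimizers are replaced by sets obtained from a peeling procedure, the one which finds a subgraph of large minimal degree in a graph of large average degree. Curvature enters only through two standard pointwise estimates for the heat semigroup. No geometric measure theory, concavity of the isoperimetric profile or needle decomposition is used.
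\end{abstract}

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold with geodesic distance $d$, and let $\mu$ be a Borel probability measure on $M$. For a Borel set $A$, write $A^r := \set{x ; d(x,A) < r}$ and
\[
\mu^+(A) := \liminf_{h \to 0+} \frac{\mu(A^h \setminus A)}{h} ~.
\]
The symmetrized isoperimetric profile and the log-concentration profile are
\begin{align*}
\tilde{\I}(v) &:= \inf \set{\mu^+(A) \; ; \; \mu(A) \in \set{v,1-v}} ~, & & 0 < v \leq 1/2 ~, \\
\K(r) &:= \inf \set{ -\log(1-\mu(A^r)) \; ; \; \mu(A) \geq 1/2} ~, & & r > 0 ~.
\end{align*}
A lower bound on $\tilde\I$ can be integrated to a lower bound on $\K$. To go back, one must exclude bottlenecks, and a curvature condition does so.

\begin{dfn*}
Let $\kappa \geq 0$. A probability measure $e^{-\psi} vol_M$ is \emph{smoothly $\kappa$-semi-convex} if $\psi \in C^2(M)$ and $Ric_g + Hess_g \psi \geq -\kappa g$. The measure $\mu$ is \emph{$\kappa$-semi-convex} if it is the total-variation limit of a sequence $\set{\mu_m}$ of such measures.
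\end{dfn*}

\subsection{Main Results}

Let $\alpha : \Real_+ \to \Real \cup \set{+\infty}$ be non-decreasing, let $\alpha^{-1}(x) := \sup\set{r \geq 0 ; \alpha(r) \leq x}$ with $\sup \emptyset = 0$, and put
\[
R(v) := \alpha^{-1}(\log 1/v) ~.
\]
We assume throughout the concentration inequality
\begin{equation} \label{eq:conc}
\K(r) \geq \alpha(r) \qquad \forall r > \alpha^{-1}(\log 2) ~.
\end{equation}
Our purpose is to give a simple proof of Theorems 1.1 and 1.2 of \cite{Mil10}, in the following form.

\begin{thm}[Milman] \label{thm:1}
If $\mu$ is $0$-semi-convex, then for every $\lambda \in (0,1/2)$,
\[
\tilde\I(v) \geq \min\brac{ \frac{v \log 1/v}{80 \, R(v)} \, , \, c \, \frac{1/2-\lambda}{R(\lambda)} } \qquad \forall v \in (0,1/2] ~,
\]
where $c>0$ is a universal constant.
\end{thm}

\begin{thm}[Milman] \label{thm:2}
Let $\mu$ be $\kappa$-semi-convex, $\kappa \geq 0$, and suppose that for some $\delta_0 > 1/2$ and $r_0 \geq 0$,
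\begin{equation} \label{eq:growth}
\alpha(r) \geq \delta_0 \kappa r^2 \qquad \forall r \geq r_0 ~.
\end{equation}
Then
\[
\tilde\I(v) \geq \min\brac{ c_{\delta_0} \frac{v \log 1/v}{R(v)} \, , \, c_{\kappa,\alpha} } \qquad \forall v \in (0,1/2] ~,
\]
where $c_{\delta_0} = \frac{1}{80}(1 - 1/\sqrt{2\delta_0})^2$, and $c_{\kappa,\alpha} > 0$ does not depend on $(M,g,\mu)$. If $\kappa>0$, then $c_{\kappa,\alpha} = c(\delta_0,a) \sqrt{\kappa}$, where $a$ is any real number with $a \geq \delta_0 \kappa r_0^2$; in particular, one may take $a = \alpha(r_0)$ whenever this is finite.
\end{thm}

\subsection{Optimality}

The threshold $1/2$ in (\ref{eq:growth}) cannot be lowered, by an example of Chen and Wang \cite{CW07}. Our proof reaches this threshold. It also keeps the two other delicate features of the original statements: $R$ is evaluated at $v$ itself and not at a fraction of $v$, and $\lambda$ may be arbitrarily close to $1/2$. The values of the constants, which those statements leave unspecified, are worse than the ones computed in \cite{Mil10}. For instance, our $c_{\delta_0}$ vanishes quadratically instead of linearly as $\delta_0 \to 1/2$.

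\subsection{Previously Known Results}

The proof in \cite{Mil10} rests on the existence and regularity theory of isoperimetric minimizers, the first variation of area and the weighted Heintze--Karcher theorem. A further section removes the smoothness assumption.

The closest earlier work is Ledoux's semigroup approach \cite{Led11}, which applies concentration to Lipschitz functions produced by the heat flow. We do the same in Subsection \ref{subsec:large}, and Lemma \ref{lem:loss} comes from Ledoux's proof of Buser's inequality \cite{Led94}. However, the semigroup proofs known to us return to geometric measure theory through the concavity of the isoperimetric profile, or the monotonicity of $\tilde\I(v)/v$. This happens already when deducing a linear isoperimetric inequality from weak concentration; see \cite{Mil09}, \cite[Section 2]{CG} and \cite[Section 2]{KL}. As we recall it, the same is true of \cite{Led11}. In the linear case, concavity can be traded for $L^1$ optimal transport and the needle decomposition \cite{Kla17}, \cite[Section 3.2]{KL}, which has a regularity theory of its own. Gozlan, Roberto and Samson \cite{GRS11} gave another route, from Gaussian and exponential concentration to the log-Sobolev and Poincar\'e inequalities.

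Our argument runs as follows. A set with small boundary loses little heat on average. Repeatedly deleting the points which lose too much leaves a \emph{core}, every point of which retains a fixed proportion of its heat. Unlike an average bound, a pointwise bound can be moved around by Harnack inequalities. This shows that the neighborhoods of the core grow slowly, which concentration forbids.

The deletion procedure is folklore in graph theory \cite[Proposition 1.2.2]{Die}. Passing to a subset whose neighborhoods all grow slowly is an idea familiar from Pl\"unnecke's inequality \cite{Pet12}. A Harnack inequality was used by Wang \cite{Wan97,Wan01} to reach the threshold $1/2$ in his dimension-dependent criterion for the log-Sobolev inequality. To our knowledge, the use of cores in place of minimizers is new.

\subsection{Organization}

Section \ref{sec:prelim} states the two semigroup estimates that we quote. Cores are studied in Section \ref{sec:cores}, and both theorems are proved in Section \ref{sec:proof}.

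\section{Semigroup Preliminaries} \label{sec:prelim}

From here on, $\nu = e^{-\psi} vol_M$ denotes one of the smooth approximants $\mu_m$, and $\eps := \sup_E |\mu(E) - \nu(E)|$. Curvature will only be used for $\nu$, and concentration only for $\mu$. For this reason no separate approximation argument is needed.

For a non-empty compact set $B$ and $t \geq 0$, write $B_t := \set{x ; d(x,B) \leq t}$, so that $B_0 = B$. The gradient of a Lipschitz function vanishes almost everywhere on each of its level sets, while $|\nabla d(\cdot,B)| = 1$ almost everywhere off $B$. Hence the sets $\set{d(\cdot,B) = t}$, $t>0$, are null for $vol_M$, $\nu$ and $\mu$. In particular, $t \mapsto \mu(B_t)$ is continuous, and it tends to $1$ because $M$ is connected.

\subsection{Two Harnack Inequalities}

Let $P_s$ be the semigroup generated by $\Delta - \nabla \psi \cdot \nabla$. It is Markov, and has a positive symmetric kernel $p_s(x,y)$ with respect to $\nu$. Set
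\[
\ell(s) := \sqrt{\frac{\kappa}{2(1-e^{-2\kappa s})}} \qquad \brac{\ell(s) := \frac{1}{2\sqrt{s}} \text{ if } \kappa = 0} ~.
\]
Since $e^{2\kappa s} - 1 \geq 2 \kappa s$ and $(1-e^{-\kappa s})^2 \leq 1 - e^{-2\kappa s}$, we have
\begin{equation} \label{eq:ell}
e^{-\kappa s} \ell(s) \leq \frac{1}{2\sqrt{s}} ~, \quad (1-e^{-\kappa s}) \ell(s) \leq \sqrt{\frac{\kappa}{2}} ~, \quad \ell(s) \leq \frac{1}{2\sqrt{s}} + \sqrt{\frac{\kappa}{2}} ~.
\end{equation}

\begin{thm}[\cite{Wan97}; {\cite[(5) and Theorem 3.2]{BGL15}}]
Let $s>0$ and $x,y \in M$. For every bounded Borel function $f \geq 0$ and every $p>1$,
\begin{equation} \label{eq:Wang}
(P_s f(x))^p \leq P_s (f^p)(y) \exp\brac{\frac{p}{p-1} \, \ell(s)^2 d(x,y)^2} ~.
\end{equation}
For every non-empty compact set $B$,
\begin{equation} \label{eq:coupling}
P_s \one_B(x) \leq P_s \one_{B_t}(y) \qquad \text{whenever } d(x,y) \leq t e^{-\kappa s} ~.
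\end{equation}
\end{thm}

Both estimates are integrated forms of the gradient bound $|\nabla P_s f| \leq e^{\kappa s} P_s |\nabla f|$. The second is also immediate from the parallel coupling of the diffusions started at $x$ and $y$, for which $d(X_s,Y_s) \leq e^{\kappa s} d(x,y)$. See \cite[Section 2.3]{Wan14} for this coupling and for (\ref{eq:Wang}) with a $C^1$ drift, as here.

Let $u = P_s \one_E$ with $\nu(E)>0$. Take logarithms in (\ref{eq:Wang}) with $f = \one_E$, and use $\inf_{p>1} (p \xi^2 + \frac{p}{p-1} \zeta^2) = (\xi+\zeta)^2$ for $\xi,\zeta \geq 0$. This gives an observation which \cite{BGL15} attributes to Hino:
\begin{equation} \label{eq:Lip}
\sqrt{\log 1/u} \;\; \text{ is $\ell(s)$-Lipschitz} ~.
\end{equation}
Since $z \mapsto e^{-z^2}$ is $1$-Lipschitz, $u$ itself is $\ell(s)$-Lipschitz.

\subsection{Heat Loss and Boundary Measure}

The heat lost by a set $E$ in time $s$ is
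\[
J_s(E) := \int_{E^c} P_s \one_E \, d\nu = \int_E (1 - P_s \one_E) \, d\nu = J_s(E^c) ~.
\]

\begin{lem} \label{lem:loss}
For every Borel set $A$ and $s>0$, with $J_s$ computed for $\nu = \mu_m$,
\[
\limsup_{m \to \infty} J_s(A) \leq \sqrt{s} \brac{1 + \sqrt{\kappa s/2}} \mu^+(A) ~.
\]
\end{lem}
\begin{proof}
Let $f = (1 - d(\cdot,A)/h)_+$. Then $\one_A \leq f \leq \one_{A^h}$, and $|\nabla f| \leq h^{-1} \one_{A^h \setminus A}$ almost everywhere. As $M$ is complete, $f$ lies in the domain of the Dirichlet form, so
\begin{align*}
J_s(A) \leq \int f \, P_s \one_{A^c} \, d\nu
&= \int_{A^c} f \, d\nu - \int_0^s \!\! \int \nabla f \cdot \nabla P_\tau \one_{A^c} \, d\nu \, d\tau \\
&\leq \frac{\nu(A^h \setminus A)}{h} \brac{h + \int_0^s \ell(\tau) d\tau} ~.
\end{align*}
Bound the last integral using (\ref{eq:ell}), let $m \to \infty$, and then take the lower limit as $h \to 0$.
\end{proof}

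Since $J_s(A) = J_s(A^c)$, to bound $\tilde\I(v)$ from below it suffices to bound $J_s(A)$ from below when $\mu(A) = v$ and $\eps$ is small.

\section{Cores vs. Minimizers} \label{sec:cores}

\begin{lem} \label{lem:core}
Let $s>0$ and $0 < \eta \leq 1/2$. If $J_s(A) < \eta \nu(A)/2$, then $A$ contains a compact set $B$, called a \emph{core} of $A$, such that
\[
\nu(B) > \frac{\nu(A)}{2} ~, \qquad J_s(B) \leq \eta \nu(B) ~, \qquad P_s \one_B \geq \frac{1-\eta}{2} \; \text{ on } B ~.
\]
\end{lem}
\begin{proof}
Consider
\[
F(E) := \eta \nu(E) - J_s(E) = \int_E P_s \one_E \, d\nu - (1-\eta) \nu(E) ~,
\]
which is continuous in $\one_E \in L^1(\nu)$. By inner regularity, there is a compact $E_0 \subset A$ with $F(E_0) > \eta \nu(A)/2$. Define compact sets
\[
E_{k+1} := \set{ x \in E_k \; ; \; P_s \one_{E_k}(x) \geq (1-\eta)/2 } ~, \qquad B := \bigcap_k E_k ~.
\]
With $D = E_k \setminus E_{k+1}$, the symmetry of $P_s$ gives
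\[
F(E_{k+1}) - F(E_k) = \int_D \brac{1 - \eta - 2 P_s \one_{E_k}} d\nu + \int_D P_s \one_D \, d\nu \geq 0 ~.
\]
Hence $F(B) > \eta \nu(A)/2$, which implies the first two assertions. The third holds since $P_s \one_{E_k} \to P_s \one_B$ pointwise.
\end{proof}

The pointwise bound plays the role of an upper bound on the mean curvature of $\partial B$, as in the threshold dynamics of \cite{MBO94}. The next two propositions take the place of the Heintze--Karcher theorem and of the monotonicity of $\tilde\I(v)/v$. In both, $B$ is a core as in Lemma \ref{lem:core}.

\begin{prop} \label{prop:growth}
For all $0 \leq t \leq T$ and every integer $N \geq 1$,
\[
\sqrt{\log \frac{\nu(B_T)}{\nu(B_t)}} \leq \sqrt{N \log 4} + \frac{T-t}{2\sqrt{Ns}} + T \sqrt{\frac{\kappa}{2}} ~.
\]
\end{prop}
\begin{proof}
Call the right-hand side $H$, and put $\tau = Ns$. Iterating $P_s \one_B \geq \frac14 \one_B$ gives $P_\tau \one_B \geq 4^{-N}$ on $B$. By (\ref{eq:coupling}), $P_\tau \one_{B_t} \geq 4^{-N}$ on $B_{t e^{-\kappa \tau}}$. Moving along a shortest geodesic to $B$, every point of $B_T$ reaches the latter set within distance
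\[
T - t e^{-\kappa\tau} = e^{-\kappa \tau} (T-t) + (1 - e^{-\kappa\tau}) T ~.
\]
By (\ref{eq:Lip}) and (\ref{eq:ell}), it follows that $P_\tau \one_{B_t} \geq e^{-H^2}$ on $B_T$. Therefore $\nu(B_t) = \int P_\tau \one_{B_t} \, d\nu \geq e^{-H^2} \nu(B_T)$.
\end{proof}

\begin{prop} \label{prop:monotone}
If $\kappa = 0$, then $J_s(B_t) \leq \eta \nu(B_t)$ for all $t \geq 0$.
\end{prop}
\begin{proof}
Let $\rho = d(\cdot,B)$. By (\ref{eq:coupling}), $P_s \one_{B_{\rho(x)}}(x) \geq (1-\eta)/2$ for every $x \in M$. Integrate $p_s(x,y)$ over $(B_t \times B_t) \setminus (B \times B)$, splitting according to which of $\rho(x),\rho(y)$ is larger. Ties form a null set, so by symmetry
\[
\int_{B_t} P_s \one_{B_t} \, d\nu - \int_B P_s \one_B \, d\nu = 2 \int_{B_t \setminus B} P_s \one_{B_{\rho(x)}}(x) \, d\nu(x) \geq (1-\eta) \nu(B_t \setminus B) ~.
\]
In the notation of the proof of Lemma \ref{lem:core}, this says that $F(B_t) \geq F(B) \geq 0$.
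\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}} \label{sec:proof}

We use concentration in the following form: for $0 < w \leq 1/2$,
\begin{equation} \label{eq:dist}
\mu(E) \geq w ~, \;\; \mu(G) \geq 1/2 \quad \Longrightarrow \quad d(E,G) \leq R(w) ~.
\end{equation}
Indeed, if $R(w) < r < d(E,G)$, then (\ref{eq:conc}) gives $w \leq 1 - \mu(G^r) \leq e^{-\alpha(r)} < w$. Applying (\ref{eq:dist}) to a ball of measure $1/2$ and the exterior of a concentric ball of measure $1-w$ shows that $R(w)>0$ for $w<1/2$.

If $\kappa > 0$, put $\theta := 1 - 1/\sqrt{2\delta_0} \in (0,1)$, and let $a \geq \delta_0 \kappa r_0^2$. By (\ref{eq:growth}), $\delta_0 \kappa r^2 \leq \max(a,\alpha(r))$ for all $r \geq 0$, and therefore
\begin{equation} \label{eq:theta}
R(w) \sqrt{\kappa/2} \leq (1-\theta) \sqrt{\log 1/w} \qquad \forall \, 0 < w \leq v_0 := e^{-\max(a,\,100/\theta^4)} ~.
\end{equation}
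If $\kappa = 0$, put $\theta := 1$ and $a := 0$. Then $v_0 = e^{-100}$, and (\ref{eq:theta}) holds with its left-hand side read as $0$.

\subsection{Small Sets}

We claim that
\begin{equation} \label{eq:small}
\tilde\I(v) \geq \frac{\theta^2}{80} \, \frac{v \log 1/v}{R(v)} \qquad \forall v \in (0,v_0] ~.
\end{equation}
We may assume that $R(v) < \infty$. Since $L := \log 1/v \geq 100/\theta^4$, there is an integer $N$ with $\theta^2 L/10 \leq N \leq \theta^2 L/9$. Set $s := (R(v)/N)^2$.

Let $\mu(A) = v$ and $\eps \leq v/8$, and suppose that $J_s(A) < \nu(A)/4$. Let $B$ be a core of $A$ with $\eta = 1/2$, so that $\mu(B) \geq (v-\eps)/2 - \eps \geq v/4$. Let $T$ be a $\mu$-median of $d(\cdot,B)$, and put $t := (T - 2R(v))_+$. Applying (\ref{eq:dist}) with $G = \set{d(\cdot,B) \geq T}$, first to $B$ and then to $B_t$, we obtain
\[
T \leq R(v/4) ~, \qquad \mu(B_t) \leq v ~.
\]
(If $t=0$, the second inequality holds because $B \subset A$.) Consequently,
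\[
\frac{\nu(B_T)}{\nu(B_t)} \geq \frac{1/2-\eps}{v+\eps} \geq \frac{1}{4v} ~,
\]
and Proposition \ref{prop:growth} together with (\ref{eq:theta}) yields
\[
\sqrt{L - \log 4} \leq \brac{\sqrt{\log 4} + 1} \sqrt{N} + (1-\theta) \sqrt{L + \log 4} ~.
\]
The first term on the right is at most $\frac34 \theta \sqrt{L}$, and both $\sqrt{L \pm \log 4}$ are within $2/\sqrt{L}$ of $\sqrt{L}$. It follows that $\theta L \leq 16$, a contradiction.

Thus $J_s(A) \geq \nu(A)/4$ for all large $m$. By (\ref{eq:theta}), $\sqrt{\kappa s/2} \leq \sqrt{L}/N \leq 1$. Lemma \ref{lem:loss} now gives
\[
\frac{v}{4} \leq 2 \sqrt{s} \; \tilde\I(v) \leq \frac{20 R(v)}{\theta^2 L} \, \tilde\I(v) ~,
\]
which is (\ref{eq:small}).

\subsection{Large Sets} \label{subsec:large}

\begin{lem} \label{lem:large}
Let $0 < \lambda < w \leq 1/2$, $R(\lambda) \leq r < \infty$ and $\eps \leq (w-\lambda)/2$. If $w \leq \mu(E) \leq 1-w$, then
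\[
J_{r^2}(E) \geq \frac{w-\lambda}{2} \exp\brac{-(2 + r\sqrt{2\kappa})^2} ~.
\]
\end{lem}
\begin{proof}
Put $u := P_{r^2} \one_E$ and $b := 2 J_{r^2}(E)/(w-\lambda) > 0$. We may assume that $b \leq 1/2$. By Markov's inequality, each of the sets $E^c \cap \set{u > b}$ and $E \cap \set{1-u > b}$ has $\nu$-measure at most $(w-\lambda)/2$, and hence $\mu$-measure at most $w - \lambda$. So both $\set{u \leq b}$ and $\set{u \geq 1/2}$ have $\mu$-measure at least $\lambda$.

Let $\sigma$ be a $\mu$-median of $\varphi := \sqrt{\log 1/u}$. By (\ref{eq:dist}), these two sets are at distance at most $r$ from $\set{\varphi \leq \sigma}$ and $\set{\varphi \geq \sigma}$, respectively. By (\ref{eq:Lip}),
\[
\sqrt{\log 1/b} - \sigma \leq r \ell(r^2) ~, \qquad \sigma - \sqrt{\log 2} \leq r \ell(r^2) ~.
\]
Adding these and using (\ref{eq:ell}), we get $\sqrt{\log 1/b} \leq 2 + r \sqrt{2\kappa}$.
\end{proof}

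\subsection{Combining Everything}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that $R(\lambda) < \infty$. Put $s := R(\lambda)^2$ and $\eta := (1/2-\lambda)/110$. Let $\mu(A) = v \leq 1/2$ and $\eps \leq (1/2-\lambda)/2$, and suppose that $J_s(A) < \eta \nu(A)/2$. Take a core $B$ of $A$, and choose $t \geq 0$ with $\mu(B_t) = 1/2$. Proposition \ref{prop:monotone} gives $J_s(B_t) \leq \eta$, whereas Lemma \ref{lem:large} with $w = 1/2$ gives $J_s(B_t) \geq (1/2-\lambda)/(2e^4) > \eta$.

Hence $J_s(A) \geq \eta \nu(A)/2$ for all large $m$, and by Lemma \ref{lem:loss},
\begin{equation} \label{eq:linear}
\tilde\I(v) \geq \frac{1/2-\lambda}{220 \, R(\lambda)} \, v \qquad \forall v \in (0,1/2] ~.
\end{equation}
Using (\ref{eq:small}) for $v \leq e^{-100}$ and (\ref{eq:linear}) for larger $v$, we obtain the theorem with $c = e^{-100}/220$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
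If $\kappa = 0$, apply Theorem \ref{thm:1} with any $\lambda<1/2$ for which $R(\lambda) < \infty$. If there is no such $\lambda$, then $\alpha \leq \log 2$, so $R \equiv \infty$ on $(0,1/2]$ and there is nothing to prove.

Let $\kappa > 0$. The range $v \leq v_0$ is covered by (\ref{eq:small}). For $v \in [v_0,1/2]$, apply Lemma \ref{lem:large} with $w = v_0$, $\lambda = v_0/2$ and $r = \sqrt{2 \log(2/v_0)/\kappa}$, which is at least $R(\lambda)$ by (\ref{eq:theta}). Writing $q := 1 + \sqrt{\log(2/v_0)}$, Lemma \ref{lem:loss} gives
\[
\tilde\I(v) \geq \frac{v_0 \, e^{-4q^2}}{4 r q} \geq \frac{v_0 \, e^{-4q^2}}{6 q^2} \sqrt{\kappa} ~.
\]
Since $v_0$ depends only on $\delta_0$ and $a$, this completes the proof.
\end{proof}

\section{Concluding Remarks}

\subsection{Linear Isoperimetry}

Inequality (\ref{eq:linear}) says that in non-negative curvature, concentration at any single level $\lambda<1/2$ implies a linear isoperimetric inequality. This is Theorem 7.1 of \cite{Mil10}, which strengthens the main result of \cite{Mil09}. Thus that result also follows from semigroup estimates alone.

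\subsection{The Role of Connectedness}

Consider two disjoint round spheres at infinite distance, carrying masses $v'$ and $1-v'$, where $v' < v < 1/2$. One may take $R(v)$ to be at most the larger diameter, and yet $\tilde\I(v) \to 0$ as $v' \to v$. So any proof of Theorem \ref{thm:1} must use connectedness. Here it is used to let the neighborhoods of a core reach measure $1/2$. They may take arbitrarily long to do so, but when $\kappa=0$ the bounds in Propositions \ref{prop:growth} and \ref{prop:monotone} do not deteriorate with the distance from the core.

\begin{thebibliography}{99}

\bibitem{BGL15} D.~Bakry, I.~Gentil and M.~Ledoux, On Harnack inequalities and optimal transportation, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 14 (2015), 705--727; arXiv:1210.4650.

\bibitem{CG} P.~Cattiaux and A.~Guillin, On the Poincar\'e constant of log-concave measures, arXiv:1810.08369.

\bibitem{CW07} X.~Chen and F.-Y.~Wang, Optimal integrability condition for the log-Sobolev inequality, \emph{Q. J. Math.} 58 (2007), 17--22.

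\bibitem{Die} R.~Diestel, \emph{Graph Theory}, Graduate Texts in Mathematics 173, Springer.

\bibitem{GRS11} N.~Gozlan, C.~Roberto and P.-M.~Samson, From concentration to logarithmic Sobolev and Poincar\'e inequalities, \emph{J. Funct. Anal.} 260 (2011), 1491--1522.

\bibitem{Kla17} B.~Klartag, Needle decompositions in Riemannian geometry, \emph{Mem. Amer. Math. Soc.} 249 (2017); arXiv:1408.6322.

\bibitem{KL} B.~Klartag and J.~Lehec, Isoperimetric inequalities in high-dimensional convex sets, arXiv:2406.01324.

\bibitem{Led94} M.~Ledoux, A simple analytic proof of an inequality by P.~Buser, \emph{Proc. Amer. Math. Soc.} 121 (1994), 951--959.

\bibitem{Led11} M.~Ledoux, From concentration to isoperimetry: semigroup proofs, \emph{Contemp. Math.} 545 (2011), 155--166.

\bibitem{MBO94} B.~Merriman, J.~Bence and S.~Osher, Motion of multiple junctions: a level set approach, \emph{J. Comput. Phys.} 112 (1994), 334--363.

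\bibitem{Mil09} E.~Milman, On the role of convexity in isoperimetry, spectral gap and concentration, \emph{Invent. Math.} 177 (2009), 1--43.

\bibitem{Mil10} E.~Milman, Isoperimetric and concentration inequalities: equivalence under curvature lower bound, \emph{Duke Math. J.} 154 (2010), 207--239; arXiv:0902.1560.

\bibitem{Pet12} G.~Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, \emph{Combinatorica} 32 (2012), 721--733.

\bibitem{Wan97} F.-Y.~Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

\bibitem{Wan01} F.-Y.~Wang, Logarithmic Sobolev inequalities: conditions and counterexamples, \emph{J. Operator Theory} 46 (2001), 183--197.

\bibitem{Wan14} F.-Y.~Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds}, World Scientific, 2014.

\end{thebibliography}

\end{document}
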